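# Which quotients preserve skew-amenability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juschenko and Schneider showed by an example that an extension of skew-amenable topological groups need not be skew-amenable. We determine all quotients for which this happens. Every extension with quotient $Q$ and skew-amenable kernel is skew-amenable if and only if $Q$ is amenable as a discrete group. Metabelian kernels suffice to detect this, and nilpotent kernels do not. In particular, there is a metabelian Polish group $N$ such that $N\rtimes SO(3)$ is not skew-amenable. For Polish quotients that are non-archimedean or have a complete left-invariant metric, we also solve the problem for abelian and nilpotent kernels.

## 1. Introduction

Topological groups are Hausdorff, and their actions are jointly continuous. We write $\mathrm{UCB}(X)$ for the bounded uniformly continuous real functions on a uniform space $X$, and $\mathrm{LUCB}(G)$ when $X$ is a group $G$ with its left uniformity.

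A group $G$ is *skew-amenable* if $\mathrm{LUCB}(G)$ has a left-invariant mean. It is *B-amenable* [GH] if the space $C_b(G)$ of bounded continuous functions has one. An *extension* with kernel $N$ and quotient $Q$ is a topological group $G$ with a closed normal subgroup $N$ such that $G/N\cong Q$. A *Banach $Q$-module* is a real Banach space on which $Q$ acts by linear isometries.

### Previous results

Pestov [P] proved that central extensions of skew-amenable groups are skew-amenable, and asked whether the class is closed under all extensions. Juschenko and Schneider [JS] proved the following.

* For a permutation group $Q\le \mathrm{Sym}(X)$ with the pointwise topology, $(\mathbb Z/2)^{(X)}\rtimes Q$ is skew-amenable exactly when the action on $X$ is extensively amenable (Theorem 4.5 and Corollary 4.6).
* Pestov's question has a negative answer. The quotient in their counterexample is Monod's group $H(\mathbb R)$ with a non-metrizable topology (Corollaries 8.3 and 8.5).
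* For Thompson's group $F$ with its pointwise topology, a certain extension is skew-amenable exactly when $F$ is amenable as a discrete group (Corollary 9.8).
* The answer is positive for "moderate" kernels, which include central and precompact ones (Proposition 6.9).

Later, Pestov and Schneider [PS] proved that skew-amenability passes to co-compact subgroups, and Ozawa [O] proved that it does not imply amenability. Passage to subgroups is studied further in [AAST]. To my knowledge, the results of [JS] are the best available on the extension problem.

### New results

**Theorem A.** *For every topological group $Q$ the following are equivalent.*

1. *$Q$ is amenable as a discrete group.*
2. *Every extension with quotient $Q$ and skew-amenable kernel is skew-amenable.*
3. *Every semidirect product $N\rtimes Q$ with $N$ metabelian is skew-amenable.*

*If (1) fails, then (3) fails for a group $N=M\rtimes E$, where $M$ and $E$ are Banach spaces. They are separable if $Q$ is separable.*

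So every quotient that is not discretely amenable yields a counterexample to Pestov's question, whatever its topology.

Abelian kernels behave differently. For a finite set $S$ of homeomorphisms of a space and a Radon probability measure $\mu$ on it, put
$$\partial_S\mu=\sum_{s\in S}\|s\mu-\mu\|,$$
with the total variation norm. An action of a group $P$ has *property (R)* if $\inf_\mu\partial_S\mu=0$ for every finite $S\subset P$. A topological group has (R) if its left translation action does. Amenable locally compact groups have (R), by Reiter's condition. A Polish group is *CLI* if it has a compatible complete left-invariant metric.

**Theorem B.** *Let $Q$ be a Polish group that is CLI or non-archimedean. The following are equivalent.*

1. *$Q$ has property (R).*
2. *Every extension with quotient $Q$ and nilpotent kernel is skew-amenable.*
3. *$M\rtimes Q$ is skew-amenable for every separable Banach $Q$-module $M$.*

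*If $Q$ is CLI, these conditions are also equivalent to B-amenability. The implication (1)$\Rightarrow$(2) holds for all topological groups.*

The group $SO(3)$ has (R) and is not discretely amenable. Hence "metabelian" in Theorem A cannot be replaced by "nilpotent".

**Corollary 1.1.**

* (a) *There is a contractible metabelian Polish group $N$ with an action of $SO(3)$ such that $N\rtimes SO(3)$ is not skew-amenable. Thus skew-amenability does not pass from a co-compact normal subgroup to the whole group.*
* (b) *There is a separable Banach $SO(3)$-module $E$ such that $E\rtimes SO(3)$ is skew-amenable but not B-amenable. Thus B-amenability is not closed under extensions either.*

Both theorems rest on the following result. It turns a mean on uniformly continuous functions into measures that are almost invariant in total variation.

**Theorem C.** *Let a topological group $P$ act by isometries on a nonempty complete metric space $X$. Suppose that $M\rtimes P$ is skew-amenable for every Banach $P$-module $M$. Then the action on $X$ has property (R). If $X$ is separable, it suffices to assume this for separable $M$.*

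This is a metric counterpart of the fact that extensively amenable actions are amenable [JMMS, Lemma 2.1]. The proof uses Arens–Eells spaces [AE] and balls of random radius, a standard device for metric partitions (see [CKR]).

**A statement in the literature.** The French summary of [P] (arXiv version) states, without further hypothesis, that $N\rtimes K$ is skew-amenable when $N$ is skew-amenable and $K$ is compact. Corollary 1.1(a) shows that this is false in that generality. Section 6 gives a second, elementary counterexample.

The statement is true when $N$ has probability measures that are asymptotically invariant uniformly on compact subsets of $N$ and on bounded left uniformly equicontinuous sets of functions: one averages their left translates over $K$. Pestov proves this uniformity for the based path group. Together with [PS], this shows that his theorem on path and loop groups is unaffected.

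## 2. Tools

**Affine actions.** For a Banach $P$-module $M$, the map $M\rtimes P\to M$, $(\xi,p)\mapsto\xi$, is left uniformly continuous. It is equivariant for the affine action on $M$. So if $M\rtimes P$ is skew-amenable, then $\mathrm{UCB}(M)$ has a mean invariant under $P$ and under translations.

**Arens–Eells spaces.** Let $(X,\rho)$ be a pseudometric space. For a finite formal sum $\xi=\sum a_x[x]$, put $\langle\xi,\varphi\rangle=\sum a_x\varphi(x)$ and
$$\|\xi\|=\sup\{|\langle\xi,\varphi\rangle| : |\varphi|\le1,\ \varphi\text{ is 1-Lipschitz}\}.$$
Let $\mathrm{AE}(X,\rho)$ be the Hausdorff completion. We have $\|[x]-[y]\|\le\rho(x,y)$. So this Banach space is separable when $X$ is, and an isometric action of $P$ on $X$ makes it a Banach $P$-module.

**Duality.** For a Radon probability measure $\mu$ on a metric space,
$$\partial_S\mu=\sup\int\sum_{s\in S}(f_s\circ s-f_s)\,d\mu, \tag{2.1}$$
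where the $f_s$ range over uniformly continuous functions with values in $[-1,1]$. On a compact zero-dimensional space, locally constant functions suffice.

We use the following form of the minimax theorem [F]. Let $C$ be a nonempty compact convex set and $\mathcal F$ a nonempty convex set. If $\Psi:C\times\mathcal F\to\mathbb R$ is affine in each variable and lower semicontinuous in the first, then $\min_C\sup_{\mathcal F}\Psi=\sup_{\mathcal F}\min_C\Psi$.

**Lemma 2.1.** *Let $(X,d)$ be a bounded complete metric space and $\mathfrak m$ a mean on $\mathrm{UCB}(X)$. Suppose that $\mathfrak m(d(\cdot,F_j))\to0$ for some nonempty finite sets $F_j$. Then $\mathfrak m$ is integration against a Radon probability measure on $X$.*

*Proof.* Represent $\mathfrak m$ by a Radon measure on the spectrum of $\mathrm{UCB}(X)$, which contains $X$ as a subspace. By Fatou's lemma, almost every character $\chi$ satisfies $\inf_j\chi(d(\cdot,F_j))=0$.

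Characters preserve finite minima, so for such a $\chi$ there are points $x_i$ with $\chi(d(\cdot,x_i))\to0$. By the triangle inequality they form a Cauchy sequence. Its limit $x$ satisfies $\chi(d(\cdot,x))=0$. For $f\in\mathrm{UCB}(X)$ and $\varepsilon>0$ there is $C$ with $|f-f(x)|\le\varepsilon+Cd(\cdot,x)$. Hence $\chi$ is evaluation at $x$. ∎

For $0<\tau\le1$ we use the weights
$$c_k=\tau(1+\tau)^{-k-1}\qquad(k\ge0), \tag{2.2}$$
whose sum is $1$.

**Lemma 2.2.** *Let $(z_k),(z'_k)$ be bounded nonnegative sequences with $z_k\le z'_{k+1}$ and $z'_k\le z_{k+1}$. Let $a_k,a'_k$ be real numbers with*
$$|a'_k|\le z'_k,\qquad |a_k-a'_k|\le 2z'_{k+1}-z_k-z'_k .$$
*Put $Z=\sum c_kz_k$ and $Z'=\sum c_kz'_k$. If $t\ge0$ and $t+Z>0$, then*
$$\left|\frac{\sum c_ka_k}{t+Z}-\frac{\sum c_ka'_k}{t+Z'}\right|\le6\tau .$$

*Proof.* We have $Z\le\sum c_kz'_{k+1}\le(1+\tau)Z'$, and likewise $Z'\le(1+\tau)Z$. So $t+Z'>0$ and $|Z-Z'|\le\tau Z$. Also
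$$\sum c_k|a_k-a'_k|\le(1+2\tau)Z'-Z\le5\tau Z.$$
Changing the numerator in the first fraction therefore costs at most $5\tau$. Since $|\sum c_ka'_k|\le Z'$, changing the denominator then costs at most $\tau$. ∎

## 3. Proof of Theorem C

Replace the metric $d$ by $\min(d,1)$. Fix a finite symmetric set $S\subset P$ containing $e$, and write $\partial=\partial_S$. Fix $x_0\in X$ and put
$$D_k=S^kx_0,\qquad D=\bigcup_{k\ge0}D_k .$$
The group generated by $S$ acts on the compact metrizable space $2^D$ of subsets of $D$. Put $Y=2^D\setminus\{\emptyset\}$. For a bounded function $g$ on $X$, let $\hat g(A)=\sup_{a\in A}g(a)$. This function is lower semicontinuous on $Y$.

We will obtain an almost invariant random point of $X$ as a limit of almost invariant random subsets of $D$ with shrinking diameters. The next lemma shrinks the diameter. The function $g$ will keep the sets from escaping as we iterate.

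**Lemma 3.1.** *Assume the hypothesis of Theorem C. Let $\mu$ be a Borel probability measure on $Y$, let $g:X\to[0,\infty)$ be $L$-Lipschitz, and let $\delta,\varepsilon>0$. Then for some $k$ there is a probability measure $\nu$ on*
$$C_k=\{B\subset D:\ \operatorname{diam}B\le\delta,\ B\cap D_k\ne\emptyset\}$$
*such that*
$$\partial\nu+\int\hat g\,d\nu\ \le\ \partial\mu+\int\hat g\,d\mu+L\delta+\varepsilon .$$

*Proof.* Put $b=\partial\mu+\int\hat g\,d\mu$, and suppose that no such $k$ and $\nu$ exist. Choose $\tau\in(0,1]$ with $6\tau|S|\le\varepsilon/4$, and define $c_k$ by (2.2). We construct a Banach module that contradicts the hypothesis.

**Step 1: separating functions.** Each $C_k$ is nonempty and compact. Apply (2.1) and the minimax theorem to the probability measures on $C_k$. This gives locally constant functions $f_{s,k}:2^D\to[-1,1]$ with
$$\sum_{s\in S}\big(f_{s,k}(sB)-f_{s,k}(B)\big)+\hat g(B)\ \ge\ b+L\delta+\varepsilon/2\qquad(B\in C_k). \tag{3.1}$$
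Choose finite sets $T_k\subset D$ with $D_k\subset T_k$ and $ST_k\subset T_{k+1}$. Take them so large that, for all $s\in S$, both $f_{s,k}(B)$ and $f_{s,k}(sB)$ depend only on $B\cap T_k$.

**Step 2: the module.** For $x\in X$, let $\kappa_x$ be the law of the random set
$$\{a\in D:d(a,x)<r\},\qquad r\text{ uniform in }(0,\delta/2).$$
Then $\kappa_{sx}=s\kappa_x$ for $s\in S$. For a finite sum $\xi=\sum a_x[x]$, put $\theta_\xi=\sum a_x\kappa_x$.

For a signed measure $\theta$ on $2^D$, a finite set $T\subset D$ and $B\subset T$, write
$$\theta^T(B)=\theta\{B':B'\cap T=B\}.$$
The radius $r$ falls between $d(a,x)$ and $d(a,y)$ with probability at most $2d(x,y)/\delta$. Hence
$$\sum_{B\subset T}|\kappa_x^T(B)-\kappa_y^T(B)|\le\min\big(2,\,4|T|\,d(x,y)/\delta\big).$$
Define
$$\rho(x,y)=\sum_kc_k\min\big(2,\,4|T_k|\,d(x,y)/\delta\big),\qquad M=\mathrm{AE}(X,\rho).$$
The metric $\rho$ is $P$-invariant and induces the same topology as $d$. So $M$ is a Banach $P$-module, separable if $X$ is.

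For any choice of signs, the function $x\mapsto\sum_kc_k\sum_{B\subset T_k}\pm\kappa_x^{T_k}(B)$ is bounded by $1$ and is 1-Lipschitz for $\rho$. Therefore
$$\sum_kc_k\sum_{B\subset T_k}|\theta_\xi^{T_k}(B)|\le\|\xi\| . \tag{3.2}$$

**Step 3: positive measures.** For finite sets $W\subset T\subset D$, let $\nu(\theta,T,W)$ be the measure on $2^D$ that gives mass $|\theta^T(B)|$ to each $B\subset T$ meeting $W$, and has no other mass.

Suppose that $T\subset T'$ and $W\subset W'\subset T'$. Write $\nu=\nu(\theta,T,W)$ and $\nu'=\nu(\theta,T',W')$. By the triangle inequality, the image of $\nu'$ under $B\mapsto B\cap T$ dominates $\nu$. So if $|f|\le1$ and $f(B)$ depends only on $B\cap T$, then
$$\Big|\int f\,d\nu'-\int f\,d\nu\Big|\le\|\nu'\|-\|\nu\| . \tag{3.3}$$

For a finite sum $\xi$ and $A\in Y$, put
$$\nu_k(\xi,A)=\nu(\theta_\xi,T_k,A\cap D_k),\qquad Z(\xi,A)=\sum_kc_k\|\nu_k(\xi,A)\|,$$
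$$\Phi_s(\xi,A)=\frac{\sum_kc_k\int f_{s,k}\,d\nu_k(\xi,A)}{1+Z(\xi,A)} .$$
The functions $Z$ and $\Phi_s$ are Borel in $A$, and $|\Phi_s|\le1$. By (3.2), $Z(\cdot,A)$ is a seminorm bounded by $\|\cdot\|$, and $\Phi_s(\cdot,A)$ is 2-Lipschitz.

**Step 4: approximate equivariance.** Fix $s\in S$, $\xi$ and $A$. Set
$$z_k=\|\nu_k(\xi,A)\|,\qquad a_k=\int f_{s,k}\circ s\;d\nu_k(\xi,A),$$
$$z'_k=\|\nu_k(s\xi,sA)\|,\qquad a'_k=\int f_{s,k}\;d\nu_k(s\xi,sA).$$
We have
$$s\,\nu_k(\xi,A)=\nu(\theta_{s\xi},\,sT_k,\,sA\cap sD_k).$$
The value $f_{s,k}(B)$ is determined by $B\cap T_k$, and also by $B\cap sT_k$. So (3.3) compares both $s\nu_k(\xi,A)$ and $\nu_k(s\xi,sA)$ with $\nu_{k+1}(s\xi,sA)$. It gives $z_k\le z'_{k+1}$ and
$$|a_k-a'_k|\le(z'_{k+1}-z_k)+(z'_{k+1}-z'_k).$$
Using $s^{-1}$ gives $z'_k\le z_{k+1}$. Lemma 2.2 with $t=1$ now shows that
$$\Phi_s(s\xi,sA)\ \ge\ \frac{\sum_kc_k\int f_{s,k}\circ s\;d\nu_k(\xi,A)}{1+Z(\xi,A)}-6\tau .$$

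Every atom $B$ of $\nu_k(\xi,A)$ has diameter at most $\delta$ and meets $A\cap D_k$. Thus $B\in C_k$ and $\hat g(B)\le\hat g(A)+L\delta$. Summing over $s$, and using (3.1) and $\hat g\ge0$, we obtain
$$\sum_{s\in S}\big(\Phi_s(s\xi,sA)-\Phi_s(\xi,A)\big)\ \ge\ \Big(b+\frac\varepsilon2\Big)\frac{Z(\xi,A)}{1+Z(\xi,A)}-\hat g(A)-\frac\varepsilon4 . \tag{3.4}$$

Define
$$H_s(\xi)=\int\Phi_s(\xi,A)\,d\mu(A),\qquad J(\xi)=\int\frac{d\mu(A)}{1+Z(\xi,A)} .$$
These are bounded Lipschitz functions, so they extend to $M$, as do the seminorms $Z(\cdot,A)$. We have
$$\int\Phi_s(s\xi,sA)\,d\mu(A)\le H_s(s\xi)+\|s\mu-\mu\|.$$
Integrating (3.4) and using the definition of $b$ therefore gives
$$\sum_{s\in S}\big(H_s(s\xi)-H_s(\xi)\big)\ \ge\ \frac\varepsilon4-\Big(b+\frac\varepsilon2\Big)J(\xi). \tag{3.5}$$
By continuity, this holds for all $\xi\in M$.

**Step 5: the contradiction.** By hypothesis, $\mathrm{UCB}(M)$ has a mean $\mathfrak m$ invariant under $P$ and under translations. We show that $\mathfrak m(J)=0$.

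Fix $k$ and put $v=\sum_{a\in D_k}[a]$. The measure $\theta_v$ is positive, and $\kappa_a$ is carried by sets containing $a$. So $Z(v,A)\ge c_k$ whenever $A$ meets $D_k$. For such an $A$ and any $\xi\in M$, the points $\xi+jnv$ with $1\le j\le n$ are at mutual distance at least $nc_k$ in the seminorm $Z(\cdot,A)$. At most one of them has seminorm below $nc_k/2$. Hence
$$\frac1n\sum_{j=1}^nJ(\xi+jnv)\ \le\ \mu\{A:A\cap D_k=\emptyset\}+\frac1n+\frac2{nc_k}.$$
Apply $\mathfrak m$, let $n\to\infty$, and then let $k\to\infty$. Since $\mu$ is carried by nonempty sets, $\mathfrak m(J)=0$.

Applying $\mathfrak m$ to (3.5) now gives $0\ge\varepsilon/4$, a contradiction. ∎

**Proof of Theorem C.** Fix $\eta>0$. Let $g_0=0$, and let $\mu_0$ be the point mass at $D\in Y$, so that $\partial\mu_0=0$.

Suppose that $\mu_{n-1}$ and a $2^n$-Lipschitz function $g_{n-1}\ge0$ have been chosen. Apply Lemma 3.1 with $\delta=\eta4^{-n}$ and $\varepsilon=\eta2^{-n}$. It gives a measure $\mu_n$ carried by sets of diameter at most $\eta4^{-n}$ that meet a fixed finite set $F_n$. Put
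$$g_n=g_{n-1}+2^nd(\cdot,F_n).$$
This function is $2^{n+1}$-Lipschitz, and $\hat g_n\le\hat g_{n-1}+\eta2^{-n}$ holds $\mu_n$-almost everywhere. So $\partial\mu_n+\int\hat g_n\,d\mu_n$ increases by at most $3\eta2^{-n}$ at step $n$. Thus
$$\partial\mu_n+\int\hat g_n\,d\mu_n\le3\eta\qquad\text{for all }n. \tag{3.6}$$

Enumerate $D$, and let $p(A)$ be the first element of $A\in Y$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and define a mean on $\mathrm{UCB}(X)$ by
$$\mathfrak n(f)=\lim_{n\to\mathcal U}\int f(p(A))\,d\mu_n(A).$$
By (3.6), $\mathfrak n(d(\cdot,F_j))\le3\eta2^{-j}$. By Lemma 2.1, $\mathfrak n$ is given by a Radon probability measure $\lambda$ on $X$.

Both $s\,p(A)$ and $p(sA)$ lie in $sA$, so their distance is at most $\eta4^{-n}$ for $\mu_n$-almost every $A$. For uniformly continuous functions $f_s:X\to[-1,1]$, it follows that
$$\int\sum_s(f_s\circ s-f_s)\,d\lambda=\lim_{n\to\mathcal U}\int\sum_s\big(f_s(p(sA))-f_s(p(A))\big)\,d\mu_n(A)\le3\eta .$$
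By (2.1), $\partial\lambda\le3\eta$. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *Suppose that $Q$ is not amenable as a discrete group. Then there is a Banach $Q$-module $E$, separable if $Q$ is, such that the affine action of $E\rtimes Q$ on $E$ does not have property (R).*

*Proof.* Choose a non-amenable subgroup $\Gamma\le Q$ with a finite symmetric generating set $S$ and word length $|\cdot|$.

The topology of $Q$ is Hausdorff and is generated by continuous left-invariant pseudometrics. So for each $j\ge1$ there is such a pseudometric $d_j\le1$ with $d_j(e,\gamma)=1$ whenever $1\le|\gamma|\le j$. Then $d=\sup_jd_j/j$ is a continuous left-invariant pseudometric, and
$$d(\gamma,\gamma')\ge 1/|\gamma^{-1}\gamma'|\qquad\text{for distinct }\gamma,\gamma'\in\Gamma .$$
Put $E=\mathrm{AE}(Q,d)$ and $v=[e]$.

For $n\ge1$, let $\varphi_n(q)=(1-4n\,d(q,e))_+$ and $\ell_n(x)=\langle x,\varphi_n\rangle$. Then $\ell_n\in E^*$ and $\ell_n(v)=1$. The functions $\varphi_n(\gamma^{-1}\cdot)$ with $|\gamma|\le n$ are nonzero on pairwise disjoint sets. Any signed sum of them is therefore bounded by $1$ and is $8n$-Lipschitz. Hence
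$$\sum_{|\gamma|\le n}|\ell_n(\gamma^{-1}x)|\le8n\|x\|\qquad(x\in E). \tag{4.1}$$

Suppose that the affine action has (R). Given $0<\varepsilon<1/2$, choose a Radon probability measure $\mu$ on $E$ that is moved by at most $\varepsilon$ in norm by each $s\in S$ and by translation by $v$. Choose $R$ with $\mu\{\|x\|>R\}\le\varepsilon$. Then choose $n$ so large that $t=(1+\varepsilon)^{-n}$ satisfies
$$t\le1/2,\qquad 8nRt\le1/4 .$$

Comparing $\mu$ with its translate by $v$ on the half-space $\{\ell_n<1/2\}$ gives $\mu\{|\ell_n|<1/2\}\le\varepsilon$. So the set
$$\Omega=\{x\in E:\ \|x\|\le R,\ |\ell_n(x)|\ge1/2\}$$
has measure at least $1-2\varepsilon$.

Define finitely supported nonnegative functions on $\Gamma$ by
$$w(\gamma)=\big((1+\varepsilon)^{-|\gamma|}-t\big)_+,\qquad u_x(\gamma)=w(\gamma)\,|\ell_n(\gamma^{-1}x)| .$$
For $s\in S$, the difference $|w(s\gamma)-w(\gamma)|$ is zero if $|\gamma|>n$, and is at most $\varepsilon(w(\gamma)+t)$ otherwise. By (4.1),
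$$\|u_{sx}-su_x\|_1=\sum_\gamma|w(s\gamma)-w(\gamma)|\,|\ell_n(\gamma^{-1}x)|\le\varepsilon\big(\|u_x\|_1+8nt\|x\|\big).$$
For $x\in\Omega$ we have $\|u_x\|_1\ge u_x(e)\ge1/4$, so the right side is at most $2\varepsilon\|u_x\|_1$.

Let $p_x=u_x/\|u_x\|_1$, taking the point mass at $e$ if $u_x=0$. Then $\|p_{sx}-sp_x\|_1\le4\varepsilon$ on $\Omega$. The probability measure $p=\int p_x\,d\mu(x)$ on $\Gamma$ satisfies
$$\|sp-p\|_1\le\int\|sp_x-p_{sx}\|_1\,d\mu(x)+\|s\mu-\mu\|\le4\varepsilon+4\varepsilon+\varepsilon$$
for all $s\in S$. Since $\varepsilon$ is arbitrary, $\Gamma$ is amenable by Reiter's criterion. This is a contradiction. ∎

**Proof of Theorem A.**

(1)$\Rightarrow$(2). Let $G$ be an extension with quotient $Q$ and skew-amenable kernel $N$. Restricting functions to $N$ shows that $\mathrm{LUCB}(G)$ has a left $N$-invariant mean. These means form a weak\* compact convex set. Since $N$ is normal, the abstract group $Q$ acts on this set by affine homeomorphisms. By (1) there is a fixed point, which is a left $G$-invariant mean.

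(2)$\Rightarrow$(3). Metabelian groups are discretely amenable, hence skew-amenable in every group topology.

(3)$\Rightarrow$(1). Suppose that (1) fails. Take $E$ from Proposition 4.1 and put $P=E\rtimes Q$. This group acts by isometries on the complete metric space $E$, and the action does not have (R). By Theorem C there is a Banach $P$-module $M$ such that
$$M\rtimes(E\rtimes Q)=(M\rtimes E)\rtimes Q$$
is not skew-amenable. The group $N=M\rtimes E$ is metabelian. If $Q$ is separable, then $E$ and $M$ can be taken separable. ∎

## 5. Proof of Theorem B

A weak\* cluster point of the measures in (R) is a left-invariant mean on $C_b(Q)$. So (R) implies B-amenability, and hence skew-amenability. The implication (2)$\Rightarrow$(3) is trivial.

### 5.1. Nilpotent kernels: (1)$\Rightarrow$(2)

Here $Q$ is any topological group with property (R).

**Lemma 5.1.** *If $Q$ acts by automorphisms on an abelian topological group $A$, then $\mathrm{UCB}(A)$ has a mean invariant under $Q$ and under translations.*

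*Proof.* Fix $\varepsilon>0$, finite sets $S\subset Q$ and $F\subset A$, and finitely many functions $f\in\mathrm{UCB}(A)$ with $|f|\le1$. Choose a neighbourhood $U$ of $0$ such that translation by any element of $U$ changes each $f$ by at most $\varepsilon$. By (R) and inner regularity, there is a probability measure $\mu$ on $Q$ with compact support $C$ and $\partial_S\mu\le\varepsilon$.

By compactness, there is a neighbourhood $V$ of $0$ with $qV\subset U$ for all $q\in C$. There is also a finite set $F'$ with $C^{-1}F\subset F'+V$. Choose a nonempty finite set $\Omega\subset A$ with $|(a'+\Omega)\triangle\Omega|\le\varepsilon|\Omega|$ for all $a'\in F'$. Put
$$\mathfrak m(f)=\int\frac1{|\Omega|}\sum_{b\in\Omega}f(qb)\,d\mu(q).$$
Then $|\mathfrak m(f\circ s)-\mathfrak m(f)|\le\varepsilon$ for $s\in S$.

For $a\in F$ and $q\in C$, write $q^{-1}a=a'+v$ with $a'\in F'$ and $v\in V$. Then $a+qb=q(a'+b)+qv$. It follows that $|\mathfrak m(f(a+\cdot))-\mathfrak m(f)|\le2\varepsilon$ for each of the chosen functions. A weak\* cluster point of these means is invariant. ∎

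Let $G$ be an extension with quotient $Q$ and nilpotent kernel $N$. We use induction on the nilpotency class, adapting the averaging argument of [P, Proposition 16] and [JS, Proposition 6.9]. If $N$ is trivial, then $G=Q$ is skew-amenable.

Otherwise let $A$ be the centre of $N$. It is closed and normal in $G$, and $G/A$ is skew-amenable by induction. Conjugation of $G$ on $A$ factors through a continuous action of $Q$. Let $\mathfrak m$ be the mean from Lemma 5.1, and for $f\in\mathrm{LUCB}(G)$ put
$$Tf(g)=\mathfrak m\big(a\mapsto f(ga)\big).$$
By translation invariance, $Tf$ is constant on cosets of $A$. By conjugation invariance, $Tf(gu)=\mathfrak m(a\mapsto f(gau))$. Hence
$$|Tf(gu)-Tf(g)|\le\sup_{x\in G}|f(xu)-f(x)| .$$
So $T$ is a positive unital operator $\mathrm{LUCB}(G)\to\mathrm{LUCB}(G/A)$, and it commutes with left translations. Composing it with an invariant mean for $G/A$ proves that $G$ is skew-amenable. ∎

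### 5.2. The converse: (3)$\Rightarrow$(1)

If $Q$ is CLI, apply Theorem C to its action on itself with a complete left-invariant metric.

Now let $Q$ be non-archimedean, that is, a closed subgroup of $\mathrm{Sym}(\mathbb N)$. Let $W$ be the countable $Q$-set of finite lists of natural numbers. Let $W_n$ consist of the lists containing each of $0,\dots,n$.

Given $\xi\in\ell^1(\mathbb N)$, select each $i$ independently with probability $\min(1,|\xi(i)|)$. Almost surely finitely many points are selected; list them in uniformly random order. This defines a $Q$-equivariant 2-Lipschitz map from $\ell^1(\mathbb N)$ to the probability measures on $W$. By (3), $\mathrm{UCB}(\ell^1(\mathbb N))$ has a mean invariant under $Q$ and translations. It induces a $Q$-invariant mean on $\ell^\infty(W)$.

The probability of omitting $i$ is $(1-|\xi(i)|)_+$. This function of $\xi$ has infinitely many translates that are nonzero on disjoint sets, so its mean is zero. The induced mean therefore gives full weight to every $W_n$.

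Fix a finite set $S\subset Q$ and $\varepsilon>0$. For $n\ge1$, approximate the induced mean weak\* by finitely supported probability measures on $W_n$. Day's convexity argument, which is Mazur's theorem in $\ell^1(W)^S$, gives a probability measure $\mu_n$ on $W_n$ with $\partial_S\mu_n\le\varepsilon2^{-n}$. Then $\partial_S(\bigotimes_n\mu_n)\le\varepsilon$.

Concatenating the lists and deleting repetitions gives an enumeration of $\mathbb N$. This operation is Borel and equivariant. So we obtain a probability measure $\mu$ on $\mathrm{Sym}(\mathbb N)$ with $\partial_S\mu\le\varepsilon$ for left multiplication.

By [K, Theorem 12.17] there is a Borel map $\sigma\mapsto t(\sigma)\in Q\sigma$ that is constant on each coset $Q\sigma$. The map $\sigma\mapsto\sigma t(\sigma)^{-1}$ takes values in $Q$ and is $Q$-equivariant. The image of $\mu$ under this map witnesses (R). ∎

### 5.3. B-amenability

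The next proposition, applied to $X=Q$, shows that a B-amenable CLI Polish group has (R). This completes the proof of Theorem B.

**Proposition 5.2.** *Let a group act by isometries on a nonempty complete separable metric space $X$. If $C_b(X)$ has an invariant mean, then the action has property (R).*

*Proof.* Assume $d\le1$, and fix a finite symmetric set $S\ni e$. For a mean $\mathfrak m$ on $C_b(X)$, put
$$\partial\mathfrak m=\sup\mathfrak m\Big(\sum_s(f_s\circ s-f_s)\Big),$$
with the supremum over continuous functions $f_s:X\to[-1,1]$.

*Claim.* Given $\mathfrak m$, $g\in C_b(X)$ and $\delta,\varepsilon>0$, there are a mean $\mathfrak m'$ and a nonempty finite set $F$ with
$$\mathfrak m'(d(\cdot,F))\le\delta,\qquad \partial\mathfrak m'+\mathfrak m'(g)\le\partial\mathfrak m+\mathfrak m(g)+\varepsilon .$$

Suppose not, and put $b=\partial\mathfrak m+\mathfrak m(g)$. Choose nonempty finite sets $D_k$ with dense union and $SD_k\subset D_{k+1}$. Put $\chi_k=(\delta-d(\cdot,D_k))_+$. Apply the minimax theorem to the means $\mathfrak m'$ with $\mathfrak m'(d(\cdot,D_k))\le\delta$. It gives continuous functions $f_{s,k}:X\to[-1,1]$ with
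$$\sum_s(f_{s,k}\circ s-f_{s,k})+g\ge b+\varepsilon/2\qquad\text{wherever }\chi_k>0.$$
Take $c_k$ as in (2.2) with $6\tau|S|\le\varepsilon/4$, and set
$$\Phi_s=\frac{\sum_kc_k\chi_kf_{s,k}}{\sum_kc_k\chi_k}.$$
The denominator is everywhere positive, so $\Phi_s$ is continuous and $|\Phi_s|\le1$. Lemma 2.2 applies with $t=0$ and
$$z_k=\chi_k(x),\quad z'_k=\chi_k(sx),\quad a_k=z_kf_{s,k}(sx),\quad a'_k=z'_kf_{s,k}(sx).$$
It yields $\sum_s(\Phi_s\circ s-\Phi_s)+g\ge b+\varepsilon/4$ on $X$. Applying $\mathfrak m$ contradicts the definition of $b$. This proves the claim.

Fix $\eta>0$, and start with an invariant mean $\mathfrak m_0$ and $g_0=0$. At step $n\ge1$, apply the claim to $\mathfrak m_{n-1}$ and $g_{n-1}$ with $\delta=\eta4^{-n}$ and $\varepsilon=\eta2^{-n}$. This gives $\mathfrak m_n$ and $F_n$; put $g_n=g_{n-1}+2^nd(\cdot,F_n)$. Then $\partial\mathfrak m_n+\mathfrak m_n(g_n)\le2\eta$ for all $n$.

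A weak\* cluster point $\mathfrak m$ satisfies $\partial\mathfrak m\le2\eta$ and $\mathfrak m(d(\cdot,F_j))\le2\eta2^{-j}$. Lemma 2.1 and (2.1) give a Radon probability measure $\lambda$ with $\partial_S\lambda\le2\eta$. ∎

**Proof of Corollary 1.1.** The group $SO(3)$ contains a non-abelian free group. So (a) follows from Theorem A, since $M\rtimes E$ is homeomorphic to a separable Banach space.

For (b), take $E$ from Proposition 4.1. The group $E\rtimes SO(3)$ is skew-amenable by Section 5.1. If it were B-amenable, then $C_b(E)$ would have a mean invariant under the affine action. By Proposition 5.2 this action would have (R), contrary to the choice of $E$. Both $E$ and $SO(3)$ are B-amenable. ∎

I do not know whether (3)$\Rightarrow$(1) in Theorem B holds for every Polish group.

## 6. An elementary counterexample with compact quotient

This example is independent of Sections 2–5. Its kernel is metrizable but not solvable. We use two results from [JS]:

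* A subgroup of $\mathrm{Sym}(Y)$ is skew-amenable in the pointwise topology if each of its orbits in each $Y^n$ has an invariant mean (Corollary 3.13).
* A continuous action of a skew-amenable group on a nonempty discrete set has an invariant mean (Corollary 3.10).

Let $\Gamma$ be the free group of rank two, with its standard symmetric generating set $S$, and let $K$ be its profinite completion. For $k\ge1$, choose a finite quotient $\Gamma_k$ into which the ball of radius $k$ injects. The group $K$ acts by diagonal left multiplication on the countable discrete set
$$Y=\bigsqcup_{k\ge1}(\Gamma_k)^k .$$
Let $B\subset Y$ be the set of tuples with some coordinate equal to $e$. For $q_1,\dots,q_n\in K$, the set $q_1B\cap\dots\cap q_nB$ meets $(\Gamma_k)^k$ for every $k\ge n$, so it is infinite.

Let $N\le\mathrm{Sym}(Y)$ consist of the permutations that fix all but finitely many points of some such intersection. This subgroup is normalized by $K$ and contains all finitely supported permutations. Each finitely generated subgroup of $N$ fixes infinitely many points of $Y$, and hence fixes a point in each $N$-orbit in $Y^n$. By weak\* compactness, every such orbit has an $N$-invariant mean. So $N$ is skew-amenable.

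Suppose that $N\rtimes K$ is skew-amenable. Then $Y$ has a mean $\mathfrak m$ invariant under $N$ and $K$. The group $N$ contains the full symmetric group of the infinite set $Y\setminus B$, so $\mathfrak m(B)=1$.

For $y\in B$, let $C(y)$ be the connected component of $e$ in the set $\{\gamma\in\Gamma:\gamma^{-1}y\in B\}$, for the Cayley graph with edges $\{\gamma,\gamma s\}$. If $y\in(\Gamma_k)^k$, each element of $C(y)$ maps to a coordinate of $y$. A connected set of $k+1$ elements containing $e$ injects into $\Gamma_k$. Hence $|C(y)|\le k$.

If $s\in S$ and both $y$ and $sy$ lie in $B$, then $C(sy)=sC(y)$. The set of such $y$ has full weight. Therefore
$$f\longmapsto\mathfrak m\Big(y\mapsto\frac1{|C(y)|}\sum_{\gamma\in C(y)}f(\gamma)\Big),$$
with the inner function set to zero outside $B$, is a left-invariant mean on $\ell^\infty(\Gamma)$. This is impossible, so $N\rtimes K$ is not skew-amenable.

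## References

[AAST] V. Alekseev, H. Ando, F. M. Schneider, A. Thom, *Amenability and skew-amenability of actions of topological groups*, arXiv:2412.00438.

[AE] R. Arens, J. Eells, *On embedding uniform and topological spaces*, Pacific J. Math. 6 (1956), 397–403.

[CKR] G. Calinescu, H. Karloff, Y. Rabani, *Approximation algorithms for the 0-extension problem*, SIAM J. Comput. 34 (2005), 358–372.

[F] K. Fan, *Minimax theorems*, Proc. Nat. Acad. Sci. USA 39 (1953), 42–47.

[GH] R. Grigorchuk, P. de la Harpe, *Amenability and ergodic properties of topological groups: from Bogolyubov onwards*, arXiv:1404.7030.

[JMMS] K. Juschenko, N. Matte Bon, N. Monod, M. de la Salle, *Extensive amenability and an application to interval exchanges*, arXiv:1503.04977.

[JS] K. Juschenko, F. M. Schneider, *Skew-amenability of topological groups*, Comment. Math. Helv. 96 (2021), 805–851; arXiv:2012.09504.

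[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[O] N. Ozawa, *Amenability for unitary groups of simple monotracial C\*-algebras*, arXiv:2307.08267.

[P] V. Pestov, *An amenability-like property of finite energy path and loop groups*, arXiv:2008.00344.

[PS] V. Pestov, F. M. Schneider, *On invariant means and pre-syndetic subgroups*, arXiv:2301.07828.
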